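\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\Cor}{{\mathrm{Cor}}}
\newcommand{\Res}{{\mathrm{Res}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\rk}{{\mathrm{rk}}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Free pro-$p$ extensions of number fields from cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

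\begin{abstract}
Let $\rho(K)$ be the largest rank of a free pro-$p$ group which is a Galois group over the number field $K$. The problem of finding $\rho(K)$ goes back to Yamagishi. For $K=\BQ(\mu_p)$ the answer is classical when $p$ is regular, and is unknown when $p$ is irregular. We give a cup product criterion for a space of characters to come from a free pro-$p$ extension containing the cyclotomic $\BZ_p$-extension. For primes $p<2^{31}$ with one irregular index, it shows that $\rho(\BQ(\mu_p))$ differs from $(p+3)/4$ by at most half the nullity of the McCallum--Sharifi pairing. For instance $14\le\rho(\BQ(\mu_{59}))\le 17$, where subfields give only the lower bound $2$. When the nullity is small, our lower bound is the exact value for almost every pro-$p$ group with the same Iwasawa module and the same relation to a given finite order. For a general number field with $\mu=0$ and enough cup products, $\rho$ grows linearly with the degree in the cyclotomic tower.
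\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:Intro}

\subsection{Setup}
Fix an odd prime $p$, and a number field $K$ with $r_2$ complex places. Let $K_\infty=\bigcup K_n$ be its cyclotomic $\BZ_p$-extension, where $[K_n:K]=p^n$. A \textit{free pro-$p$ extension} of $K$ is a Galois extension whose group is a free pro-$p$ group. We write $\rho(K)$ for the largest rank of such a group.

These extensions are unramified outside $p$ (cf.~\cite{Ya},~\cite{Wi}). So $\rho(K)$ is the largest rank $\rho(G)$ of a free quotient of $G$, the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$. This group has $d=\dim H^1(G,\BF_p)$ generators and $h=\dim H^2(G,\BF_p)$ relations, and
\begin{equation}\label{euler}
d-h=r_2+1
\end{equation}
(cf.~\cite[X.7]{NSW}). If $h=0$, the field is called \textit{$p$-rational}. Then $G$ is itself free, and $\rho(K)=r_2+1$. We assume throughout that $h\geq 1$.

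To map $G$ onto a free group one must solve an infinite sequence of central embedding problems, each obstructed by classes in $H^2(G,\BF_p)$. The first obstructions are cup products. The later ones are Massey products of every length, and one cannot hope to compute them all. We show that this is unnecessary when the cup product is sufficiently non-degenerate: each obstruction can then be cancelled by changing the solution of the previous step. The cyclotomic tower enters twice. The Iwasawa module supplies the metabelian solution from which we start. Moreover, if $\mu=0$, the number of relations stays bounded in the tower while the rank of the cup product grows, so that a weak non-degeneracy over $K$ becomes the required one over $K_n$.

\subsection{Context}
The field $\BQ(\mu_p)$ is $p$-rational exactly when $p$ is regular, and $p$-rational fields in general were studied by Movahhedi and Nguyen Quang Do \cite{MN}. The invariant $\rho$ is due to Yamagishi \cite{Ya}. Leopoldt's conjecture gives $1\le\rho(K)\le r_2+1$, and he found the first examples with $\rho(K)<r_2+1$. Lannuzel and Nguyen Quang Do \cite{LN} and McCallum \cite{Mc} showed that, for $K\supset\mu_p$, Greenberg's generalised conjecture allows $\rho(K)=r_2+1$ only if $K$ is $p$-rational. See also Hubbard \cite{Hu} and Wingberg \cite{Wi}.

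Less is known about existence. To our knowledge, the non-abelian examples in the literature come from $p$-rational subfields, or from Galois groups whose structure is completely known (Demushkin groups and their free products). For $\BQ(\mu_p)$ with $p$ irregular, only the quadratic parts of the relations are known, by work of McCallum and Sharifi (\cite{MS},~\cite{Sh}). Our criterion uses only these and the Iwasawa module.

Several ideas below have precedents. Successive approximation along a $p$-central series is the method used to classify Demushkin groups (cf.~\cite{La}). An isotropic subspace which pairs onto $H^2$ occurs in the criterion of Labute and Schmidt for mildness (\cite[Thm.~5.5]{Sc}); our hypothesis is stronger. For discrete groups, free quotients of cyclic covers of large degree were found by Baumslag and Pride \cite{BP}, whose argument uses that the relators are finite words. The count in section~\ref{s:generic} is a first moment argument, as for the random groups of \cite{DT}.

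\vskip3mm
\textit{Notations}
\vskip2mm

Subgroups are closed, homomorphisms are continuous, and generation is topological. We put $[a,b]=aba^{-1}b^{-1}$ and $H^i(-)=H^i(-,\BF_p)$. The second derived group of $F$ is $F''$.

Let $\Gamma=\Gal(K_\infty/K)$, with generator $\gamma$, and $\Gamma_n=\Gamma^{p^n}$. Let $\Lambda=\BZ_p[\![\Gamma]\!]=\BZ_p[\![T]\!]$, with $T=\gamma-1$ and maximal ideal $\fm$. We write $G_n$, $h_n$, etc.\ for the objects attached to $K_n$ in place of $K$.

\subsection{Liftable classes}\label{ss:lift}
Let $H$ be the kernel of $G\to\Gamma$, and $X=H^{\ab}$. This is a finitely generated $\Lambda$-module. Let $\kappa\in H^1(G)$ be the character of $\Gamma$ with $\kappa(\gamma)=1$. Restriction gives
$$H^1(G)/\BF_p\kappa\cong\Hom_\Lambda(X,\Lambda/\fm).$$
Call a class in $H^1(G)$ \textit{liftable} if its image is the reduction of a $\Lambda$-linear map $X\to\Lambda$. The liftable classes form a subspace $V$ containing $\kappa$. We put $\ov V=V/\BF_p\kappa$.

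We will see that $\kappa\cup V=0$ (Lemma~\ref{pres}). So the cup product induces an alternating map
$$\ov V\times\ov V\to H^2(G).$$
For a linear form $f$ on $H^2(G)$, let $\rk(f)$ be the rank of the alternating form $f(\cdot\cup\cdot)$ on $\ov V$, and set
$$R=\min_{f\neq0}\rk(f).$$
The following hypotheses will be used.
\begin{itemize}
\item[(cyc)] $\kappa\cup H^1(G)=H^2(G)$.
\item[(cup)] The cup products of liftable classes span $H^2(G)$; equivalently, $R>0$.
\item[($\mu$)] $H^2(H)=0$, that is, $H$ is a free pro-$p$ group.
\end{itemize}
The last one holds if the cyclotomic $\mu$-invariant of $K(\mu_p)$ is zero (cf.~\cite[XI.3--4]{NSW}). In particular it holds for abelian $K$, by \cite{FW}. Under ($\mu$) the sequence $h_n$ is eventually constant (Lemma~\ref{stab}), and we write $h_\infty$ for its limit.

\subsection{Cyclotomic units}\label{ss:cyc}
Now let $K=\BQ(\mu_p)$, and fix a primitive $p$-th root of unity $\zeta$. An \textit{irregular index} is an even $k$ with $2\le k\le p-3$ and $p\mid B_k$. We consider the hypothesis
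\begin{itemize}
\item[(Van)] Vandiver's conjecture holds for $p$, and the $\lambda$-invariant of $K$ is the number of irregular indices.
\end{itemize}
It holds for all $p<2^{31}$ \cite{HHO}.

Assume (Van). We recall some facts from \cite[\S\S2,~4,~5]{MS}. By Kummer theory the $p$-units modulo $p$-th powers form a subspace of $H^1(G)$. It has a basis formed by $\zeta$, which spans $\BF_p\kappa$, and by the classes $\eta_i$ for $i$ odd modulo $p-1$. Here $\eta_i$ is the projection of $1-\zeta$ to the eigenspace of $\omega^{p-i}$, for $\omega$ the Teichm\"uller character. Thus $\eta_1$ spans the same line as $p$. The space $H^2(G)$ is a sum of lines, one for each irregular index $k$. The $k$-th component $\langle\eta_i,\eta_j\rangle_k$ of $\eta_i\cup\eta_j$ vanishes unless $i+j\equiv k \bmod{p-1}$. Put
$$e_{i,k}=\langle\eta_i,\eta_{k-i}\rangle_k\in\BF_p .$$

For $p<1000$ the vector $(e_{i,k})_i$ is known up to a non-zero scalar. Indeed it is a multiple of an explicit vector (\cite[Thm.~5.1]{MS}), and Sharifi proved that pairing with $p$ is surjective, so that $e_{1,k}\neq0$ (\cite[\S1]{Sh}).

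\subsection{Main result}\label{ss:mr}
Our first theorem concerns an arbitrary number field.

\begin{thm}\label{main}
Let $K$ be a number field which is not $p$-rational.
\begin{itemize}
\item[(i)] Assume {\rm(cyc)}. Let $W\subset\ov V$ be a subspace of dimension $g$ such that
\begin{itemize}
\item[(iso)] $W\cup W=0$ and
\item[(nd)] the map $\ov V\to\Hom(W,H^2(G))$ given by the cup product is surjective.
\end{itemize}
Then $K$ has a free pro-$p$ extension of rank $g+1$ which contains $K_\infty$, and whose $\BF_p$-valued characters are the classes of $V$ above $W$. Such a $W$ exists with $g=\lfloor (R+h)/2h\rfloor$.
\item[(ii)] Assume {\rm($\mu$)} and {\rm(cup)}. Then for all large $n$,
$$\frac{R}{2h_\infty^2}\,p^n\ \le\ \rho(K_n)\ \le\ \Big(r_2-\frac R2\Big)p^n+1+h_\infty .$$
\end{itemize}
\end{thm}

For cyclotomic fields it takes the following form.

\begin{thm}\label{cyclo}
Let $p$ be an irregular prime satisfying {\rm(Van)}, with irregular indices $k_1,\dots,k_h$. Let $K=\BQ(\mu_p)$.
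\begin{itemize}
\item[(i)] Let $I$ be a set of odd residues modulo $p-1$. Suppose that $I,k_1-I,\dots,k_h-I$ are pairwise disjoint, and that $e_{i,k_j}\neq0$ for all $i\in I$ and all $j$. Then $K_\infty(\eta_i^{1/p}:i\in I)$ lies in a free pro-$p$ extension of $K$ of rank $|I|+1$.
\item[(ii)] Suppose $h=1$, and let $\nu$ be the number of odd residues $i$ with $e_{i,k_1}=0$. Then $R=\frac{p-1}2-\nu$, and for every $n\geq0$,
$$\frac{p-1-2\nu}{4}\,p^n+1\ \le\ \rho(\BQ(\mu_{p^{n+1}}))\ \le\ \frac{p-1+2\nu}{4}\,p^n+1 .$$
\end{itemize}
\end{thm}

The last theorem measures the quality of these lower bounds. Write $G$ as the quotient of a free pro-$p$ group $F$ of rank $d$ by relators $w_1,\dots,w_h$. Let $U$ be any open normal subgroup of $F$ inside the third term of the lower $p$-central series. For $u\in(U\cap F'')^h$, let $G_u$ be the quotient of $F$ by the relators $w_ju_j$. Thus $G_u$ has the same maximal metabelian quotient as $G$, and the same relators modulo $U$. `Almost all' refers to Haar measure.

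\begin{thm}\label{sharp}
For almost all $u$ the following hold.
\begin{itemize}
\item[(i)] $\rho(G_u)\le 1+r_2/(h+1)$.
\item[(ii)] In the situation of Theorem~\ref{cyclo}(ii), if $6\nu<p+11$, then $\rho(G_u)=\frac{p-1-2\nu}4+1$.
\end{itemize}
\end{thm}

\begin{remark}\label{Ex}
\noindent
\begin{itemize}
\item[(1)] For $p<1000$ one may take $I=\{1\}$. So $\BQ(\mu_{p^\infty},p^{1/p})$ lies in a free pro-$p$ extension of $\BQ(\mu_p)$ of rank $2$.
\item[(2)] The first two irregular pairs are $(37,32)$ and $(59,44)$. The tables attached to \cite[Thm.~5.1]{MS} give $(e_{1,k},e_{3,k},\dots,e_{p-2,k})$, up to a scalar, as
\begin{gather*}
(1,26,0,36,1,35,31,34,3,6,2,36,1,0,11,36,11,26),\\
(1,45,21,30,14,35,5,0,48,57,7,52,2,11,0,\qquad\qquad\\
\qquad\qquad 54,24,45,29,38,14,58,27,32,15,0,44,27,32).
\end{gather*}
So $\nu=2$ and $\nu=3$ respectively, and
$$9\le\rho(\BQ(\mu_{37}))\le11,\qquad 14\le\rho(\BQ(\mu_{59}))\le17 .$$
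Here $r_2+1$ is $19$ and $30$. The largest imaginary $p$-rational subfields have degrees $12$ and $2$, and give the lower bounds $7$ and $2$.
\item[(3)] The upper bounds are the easy half: they only express that the characters of a free quotient are isotropic. We do not close the gap between the two bounds. By Theorem~\ref{sharp}(ii), the values $9$ and $14$ cannot be improved from a knowledge of the Iwasawa module and of the relator to any finite order. We expect them to be the true values, but the theorem says nothing about the particular group $G$.
\end{itemize}
\end{remark}

\section{Commutator filtrations}\label{s:comm}

In this section $E$ is the free pro-$p$ group on $t,e_1,\dots,e_g$, and $N$ is the normal closure of $e_1,\dots,e_g$. We define a filtration of $[N,N]$. What will be needed later is Lemma~\ref{onto}.

\subsection{The filtrations}
For a normal subgroup $A$ of a pro-$p$ group $\Pi$, put
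$$A_1=A,\qquad A_{m+1}=A_m^p\,[A_m,\Pi].$$
For $A=\Pi$ this is the lower $p$-central series. We apply it to $N\subset E$. Since $N_m\subset E_m$, the groups $N_m$ have trivial intersection. For $m\geq2$ put
$$M_m=\prod_{a+b=m}[N_a,N_b],\qquad L_m=M_m/M_{m+1}.$$
The $M_m$ are normal in $E$ and decreasing, and $M_2=[N,N]$.

We often use the identities $[ab,c]=a[b,c]a^{-1}[a,c]$ and $[a,bc]=[a,b]\,b[a,c]b^{-1}$. If $a,a',b,b'$ lie in normal subgroups $A,A',B,B'$, they give
\begin{equation}\label{pert}
[a'a,b'b]\equiv[a,b]\pmod{[A',B]\,[A,B']\,[A',B']}.
\end{equation}

\begin{lem}\label{filt}
We have $[N_a,N_b]\subset N_{a+b}$. Moreover
$$M_m\subset N_m,\qquad [M_m,N_c]\subset M_{m+c},\qquad M_m^p\,[M_m,E]\subset M_{m+1}.$$
\end{lem}
\begin{proof}
Let $Z_b$ be the normal subgroup of those $x\in E$ with $[x,N_a]\subset N_{a+b}$ for all $a$. Then $Z_1=E$, and $[Z_b,E]\subset Z_{b+1}$ by the three subgroups lemma. If $x\in Z_b$ and $u\in N_a$, then $[x^p,u]\equiv[x,u]^p\equiv1$ modulo $N_{a+b+1}$, so $x^p\in Z_{b+1}$. Hence $N_b\subset E_b\subset Z_b$. This is the first assertion, and the next two follow from it.

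By the three subgroups lemma again, $[[N_a,N_b],E]\subset[N_{a+1},N_b]\,[N_a,N_{b+1}]$. So $[M_m,E]\subset M_{m+1}$. Finally, let $u\in N_a$ and $v\in N_b$ with $a+b=m$. As $[u,v]$ is central modulo $M_{m+1}$, we have $[u,v]^p\equiv[u^p,v]\equiv1$ modulo $M_{m+1}$.
\end{proof}

Thus $L_m$ is an $\BF_p$-vector space, central in $E/M_{m+1}$. We write it additively. The commutator induces bilinear maps
$$\{\ ,\ \}:N_a/N_{a+1}\times N_b/N_{b+1}\to L_{a+b},$$
and their images, for $a+b=m$, span $L_m$. The space $N_1/N_2$ is spanned by the $e_i$. For $a\geq2$, the space $N_a/N_{a+1}$ is spanned by the elements
\begin{equation}\label{span}
u^p,\quad[t,u],\quad[e_i,u]\qquad(u\in N_{a-1}).
\end{equation}
In particular all these spaces are finite.

\subsection{Two operators}
Since $[M_m,M_m]\subset M_{2m}\subset M_{m+2}$, the maps $v\mapsto v^p$ and $v\mapsto[t,v]$ induce linear maps
$$\pi,\tau:L_m\to L_{m+1}.$$
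They commute. Indeed, for $v\in M_m$ we have $[t,v^p]=([t,v]v)^pv^{-p}\equiv[t,v]^p$ modulo $[M_{m+1},M_m]$, which lies in $M_{m+3}$.

\begin{lem}\label{ident}
Let $u\in N_a$, $v\in N_b$ and $x\in E$, and put $m=a+b$. Then in $L_{m+1}$,
\begin{itemize}
\item[(i)] $\{u^p,v\}=\pi\{u,v\}=\{u,v^p\}$;
\item[(ii)] $\{[x,u],v\}+\{u,[x,v]\}$ is the class of $[x,[u,v]]$.
\end{itemize}
\end{lem}
\begin{proof}
We compute modulo $M_{m+2}$, where $M_{m+1}$ is central of exponent $p$. The element $[u^p,v]$ is the product of the conjugates $u^j[u,v]u^{-j}$ for $0\le j<p$. Hence
$$[u^p,v]\equiv[u,v]^p\,[u,[u,v]]^{p(p-1)/2}\equiv[u,v]^p,$$
as $p$ is odd. The same holds for $[u,v^p]$, which gives (i).

Put $u'=[x,u]$ and $v'=[x,v]$. They lie in $N_2$, so they commute with $M_m$. Also $[u',v']\equiv1$. Therefore
$$x[u,v]x^{-1}=[u'u,v'v]\equiv[u',v]\,[u,v']\,[u,v],$$
which is (ii).
\end{proof}

For $m\geq2$ let
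$$C_m=\sum_{i=1}^g\{e_i,N_{m-1}\}\subset L_m .$$
Then $C_2=L_2$, and $\pi C_m\subset C_{m+1}$ by Lemma~\ref{ident}(i).

\begin{lem}\label{onto}
Let $B$ be an $h\times h$ matrix over $\BF_p$. For all $m\geq2$,
$$L_{m+1}^h=C_{m+1}^h+(\tau+\pi B)L_m^h .$$
\end{lem}
\begin{proof}
We first show that $L_{m+1}=C_{m+1}+\tau L_m$. Let $a+b=m+1$. We check by induction on $a$ that $\{N_a,N_b\}$ lies in the right-hand side. For $a=1$ it lies in $C_{m+1}$. For $a\geq2$ it is enough to take the first argument among the elements \eqref{span}. With $u\in N_{a-1}$ and $v\in N_b$, Lemma~\ref{ident} gives
\begin{align*}
\{u^p,v\}&=\{u,v^p\},\\
\{[t,u],v\}&=\tau\{u,v\}-\{u,[t,v]\},\\
\{[e_i,u],v\}&=\{e_i,[u,v]\}-\{u,[e_i,v]\}.
\end{align*}
The last term in each line lies in $\{N_{a-1},N_{b+1}\}$, and the claim follows.

It shows that
$$L_{m+1}^h=C_{m+1}^h+(\tau+\pi B)L_m^h+\pi L_m^h .$$
We remove the last summand by induction on $m$. For $m=2$ we have $\pi L_2=\pi C_2\subset C_3$. For $m\geq3$,
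$$\pi L_m^h=\pi C_m^h+(\tau+\pi B)\pi L_{m-1}^h\subset C_{m+1}^h+(\tau+\pi B)L_m^h .\qedhere$$
\end{proof}

\section{Free quotients}\label{s:free}

In this section $G$ is any finitely presented pro-$p$ group with a surjection onto $\Gamma$. The definitions of \S\ref{ss:lift} apply to it unchanged.

\subsection{An adapted presentation}\label{ss:pres}
Let $W\subset\ov V$ be a subspace of dimension $g$, and let $r=\dim\ov V$. Choose a basis of $\ov V$ whose first $g$ vectors span $W$, and lift it to a $\Lambda$-linear map $X\to\Lambda^r$. This map is onto by Nakayama's lemma. So
$$X=\Lambda^r\oplus X',$$
where $X'$ is its kernel. Let $y_1,\dots,y_r\in H$ lift the basis of $\Lambda^r$, and let $x_1,\dots,x_s\in H$ lift a minimal system of generators of $X'$. Lift $\gamma$ to $G$. Then $\gamma$, the $y_l$ and the $x_k$ form a minimal system of generators of $G$. The dual basis of $H^1(G)$ is written $\kappa,y_l^*,x_k^*$. The classes $y_1^*,\dots,y_r^*$ give the chosen basis of $\ov V$.

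Let $F$ be the free pro-$p$ group on these generators, and $w_1,\dots,w_h$ a minimal system of relators. Let $P$ be the kernel of $F\to\Gamma$, and let $Q\subset P$ be the normal closure of the $x_k$. The groups $P_m$, $Q_m$ and $F_m$ are formed inside $F$.

\begin{lem}\label{pres}
Modulo $Q_3\,[P,P_2]$ we have
\begin{equation}\label{rel}
w_j\equiv\prod_k x_k^{p\alpha_{jk}}[\gamma,x_k]^{\beta_{jk}}\prod_{i<l}[y_i,y_l]^{c_{jil}}\prod_{i,k}[y_i,x_k]^{c'_{jik}}\prod_{k<k'}[x_k,x_{k'}]^{c''_{jkk'}},
\end{equation}
where $\alpha,\beta,c,c',c''$ take values in $\{0,\dots,p-1\}$. Viewing these values in $\BF_p$:
\begin{itemize}
\item[(i)] $\kappa\cup V=0$;
\item[(ii)] {\rm(cyc)} holds if and only if the matrix $\beta=(\beta_{jk})$ has rank $h$;
\item[(iii)] {\rm(iso)} holds if and only if $c_{jil}=0$ whenever $i<l\le g$;
\item[(iv)] given {\rm(iso)}, condition {\rm(nd)} holds if and only if the matrix $(c_{jil})$, with rows indexed by the pairs $(j,i)$, $i\le g$, and columns by $l>g$, has rank $gh$.
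\end{itemize}
\end{lem}
\begin{proof}
The $\Lambda$-module $P^{\ab}$ is free on the $y_l$ and the $x_k$. The relators lie in $P$, and they map to the kernel of $P^{\ab}\to X$. By the choice of generators, this kernel lies in $\bigoplus_k\fm x_k$. Now $x_k^p$ and $[\gamma,x_k]$ map to $px_k$ and $Tx_k$, and $Q_3$ maps onto $\bigoplus_k\fm^2x_k$. So $w_j$ is congruent to the first product in \eqref{rel} modulo $Q_3[P,P]$, for suitable $\alpha$ and $\beta$. By section~\ref{s:comm}, applied to $P\subset F$, the group $[P,P]/[P,P_2]$ is an $\BF_p$-vector space spanned by the commutators of the $y_l$ and $x_k$. This gives \eqref{rel}.

Note that $Q_3[P,P_2]\subset F_3$. The relators identify $H^2(G)$ with $\BF_p^h$. Up to a global sign, the $j$-th coordinate of $z^*\cup z'^*$, for two generators $z$ and $z'$, is the exponent of $[z,z']$ in $w_j$ modulo $F_3$ (\cite[(3.9.13)]{NSW}). No commutator $[\gamma,y_l]$ occurs in \eqref{rel}. Assertions (i)--(iv) follow.
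\end{proof}

\subsection{Linearisation}
Let $E$ and $N$ be as in section~\ref{s:comm}. A homomorphism $\varphi:F\to E$ is \textit{admissible} if
$$\varphi(\gamma)=t,\qquad\varphi(y_i)=e_i\ \ (i\le g),\qquad\varphi(y_l)\in N_2\ \ (l>g),\qquad\varphi(x_k)\in M_2 .$$
Then $\varphi(P_a)\subset N_a$, and $\varphi(Q_a)\subset M_{a+1}$ by Lemma~\ref{filt}.

\begin{lem}\label{lin}
Let $\varphi$ be admissible and $m\geq2$. Let $u_l\in N_m$ for $l>g$, and let $v_k\in M_m$. Define an admissible $\varphi'$ by $\varphi'(y_l)=u_l\varphi(y_l)$ and $\varphi'(x_k)=v_k\varphi(x_k)$. Then $\varphi'(w_j)\varphi(w_j)^{-1}$ lies in $M_{m+1}$, and its class in $L_{m+1}$ is
\begin{equation}\label{D}
\sum_k(\alpha_{jk}\pi+\beta_{jk}\tau)v_k+\sum_{i\le g}\Big(\sum_{l>g}c_{jil}\{e_i,u_l\}+\sum_kc'_{jik}\{e_i,v_k\}\Big).
\end{equation}
\end{lem}
\begin{proof}
Put $\delta(f)=\varphi'(f)\varphi(f)^{-1}$. If $A$ is normal in $E$, the $f$ with $\delta(f)\in A$ form a subgroup of $F$. So inclusions of this kind can be checked on generators. We claim that
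\begin{equation}\label{est}
\delta(F)\subset N_m,\qquad\delta(P_2)\subset N_{m+1},\qquad\delta(Q_a)\subset M_{m+a-1}.
\end{equation}
The first is clear. The second holds because $N_m$ is central of exponent $p$ modulo $N_{m+1}$.

For the third, start with $a=1$. Modulo $M_m$ the $v_k$ are trivial and $N_m$ commutes with $N$. So $\varphi$ and $\varphi'$ agree on each $fx_kf^{-1}$, and these elements generate $Q$. Suppose the inclusion known for $a$, and let $q\in Q_a$ and $f\in F$. Modulo $M_{m+a}$ the element $\delta(q)$ is central and killed by $p$, so $\delta(q^p)\in M_{m+a}$. By \eqref{pert} and Lemma~\ref{filt},
$$\delta([f,q])\in[N_m,M_{a+1}]\,[E,M_{m+a-1}]\subset M_{m+a}.$$
This proves \eqref{est}.

From \eqref{pert} and \eqref{est} we also get
$$\delta([P,P])\subset[N_m,N]\subset M_{m+1},\qquad\delta([P,P_2])\subset[N_m,N_2]\,[N,N_{m+1}]\subset M_{m+2}.$$
As $L_{m+1}$ is central, $\delta$ induces a homomorphism $Q_2[P,P]\to L_{m+1}$, which kills $Q_3[P,P_2]$. It remains to evaluate it on the factors of \eqref{rel}.

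Modulo $M_{m+2}$, the group $N_m$ commutes with $N_2$. The latter contains $\varphi(x_k)$ and, for $l>g$, $\varphi(y_l)$. Hence, for $i\le g<l$,
$$\delta(x_k^p)\equiv v_k^p,\quad\delta([\gamma,x_k])\equiv[t,v_k],\quad\delta([y_i,y_l])\equiv[e_i,u_l],\quad\delta([y_i,x_k])\equiv[e_i,v_k].$$
For the same reason, $\delta$ is trivial on the commutator of two generators taken among the $x_k$ and the $y_l$ with $l>g$. It is also trivial on $[y_i,y_{i'}]$ for $i,i'\le g$. This gives \eqref{D}.
\end{proof}

\subsection{Successive approximation}

\begin{prop}\label{free}
Suppose that {\rm(cyc)} holds, and that $W$ satisfies {\rm(iso)} and {\rm(nd)}. Then $G\to\Gamma$ factors through a surjection $G\to E$, and $H^1(E)\subset H^1(G)$ is the inverse image of $W$ in $V$.
\end{prop}
\begin{proof}
We first check that, for each $m\geq2$, every vector of $L_{m+1}^h$ has coordinates of the form \eqref{D}. That expression is additive in $(u,v)$. Taking all $v_k=1$ we obtain every vector of $C_{m+1}^h$, by Lemma~\ref{pres}(iv). By Lemma~\ref{pres}(ii) there is a matrix $\beta'$ with $\beta\beta'=1$. Let $v$ lift $\beta'v'$, where $v'\in L_m^h$. Then \eqref{D} is congruent to $(\tau+\pi\alpha\beta')v'$ modulo $C_{m+1}^h$. Lemma~\ref{onto} now gives the claim.

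We construct admissible homomorphisms $\varphi_m$, for $m\geq2$, such that
$$\varphi_m(w_j)\in M_{m+1}\ \text{ for all }j,\qquad\varphi_{m+1}\equiv\varphi_m\pmod{N_m}.$$
Let $\varphi_2$ kill the $x_k$ and the $y_l$ with $l>g$. It kills $Q$ and sends $[P,P_2]$ into $M_3$. By Lemma~\ref{pres}(iii) it kills the right-hand side of \eqref{rel}. So $\varphi_2(w_j)\in M_3$. Given $\varphi_m$, choose $u$ and $v$ so that \eqref{D} is the negative of the class of $\varphi_m(w_j)$ in $L_{m+1}$, for every $j$. Lemma~\ref{lin} then provides $\varphi_{m+1}$.

The $\varphi_m$ converge to an admissible $\varphi$ which kills all the $w_j$. It induces a homomorphism $G\to E$, which is onto because its image contains $t$ and the $e_i$. Its composite with $E\to E/N\cong\Gamma$ is the given map. Since $N_2$ lies in the Frattini subgroup of $E$, the basis of $H^1(E)$ dual to $t,e_1,\dots,e_g$ pulls back to $\kappa,y_1^*,\dots,y_g^*$.
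\end{proof}

\begin{cor}\label{schreier}
Under the same hypotheses, $\rho(G_n)\geq gp^n+1$ for all $n\geq0$.
\end{cor}
\begin{proof}
The image of $G_n$ has index $p^n$ in $E$. It is free of rank $gp^n+1$ by Schreier's formula.
\end{proof}

\section{Cup products in the cyclotomic tower}\label{s:tower}

In this section we return to the Galois group $G$ of \S\ref{s:Intro}. We find subspaces to which Proposition~\ref{free} applies, first over $K$ and then over $K_n$.

\subsection{Isotropic subspaces}

\begin{lem}\label{greedy}
There is a subspace $W\subset\ov V$ of dimension $\lfloor(R+h)/2h\rfloor$ which satisfies {\rm(iso)} and {\rm(nd)}.
\end{lem}
\begin{proof}
The zero subspace satisfies both conditions. Suppose that $W$ satisfies them and has dimension $a<\lfloor(R+h)/2h\rfloor$. Let $W^\perp$ be the kernel of the map in (nd). It contains $W$ and has codimension $ah$.

For $f\neq0$, the form $f(\cdot\cup\cdot)$ has rank at least $R-2ah\geq h$ on $W^\perp$. So its radical in $W^\perp$ has at most $p^{-h}|W^\perp|$ elements. There are fewer than $p^h$ such $f$, so some $\chi\in W^\perp$ lies in none of the radicals. Then $\chi\cup W^\perp=H^2(G)$, and in particular $\chi\notin W$. Hence $W+\BF_p\chi$ satisfies (iso) and (nd).
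\end{proof}

\subsection{The relations in the tower}

\begin{lem}\label{stab}
Assume {\rm($\mu$)}. Then $H^2(G_n)$ is naturally dual to $(X/p)^{\Gamma_n}$. For large $n$, its dimension $h_n$ is constant and non-zero, and $K_n$ satisfies {\rm(cyc)}.
\end{lem}
\begin{proof}
Both $H$ and $\Gamma_n$ have cohomological dimension at most one. The Hochschild--Serre spectral sequence therefore gives
$$H^2(G_n)\cong H^1(\Gamma_n,H^1(H))\cong H^1(H)_{\Gamma_n},$$
and the last space is dual to $(X/p)^{\Gamma_n}$. The spectral sequence is multiplicative, so $\kappa_n\cup\chi$ corresponds, up to sign, to the class of $\chi|_H$. Also $H^1(G_n)$ maps onto $H^1(H)^{\Gamma_n}$. Thus (cyc) for $K_n$ means that
$$(X/p)^{\Gamma_n}\to(X/p)_{\Gamma_n}$$
is injective.

Write $X/p$ as the sum of a free $\BF_p[\![T]\!]$-module and a finite module $Z$. Then $(X/p)^{\Gamma_n}=Z^{\Gamma_n}$, and $Z\neq0$ since $h\geq1$. For large $n$ the group $\Gamma_n$ acts trivially on $Z$. The displayed map is then injective, and $h_n=\dim Z$.
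\end{proof}

\subsection{Growth of the rank}
We write $\Res$ and $\Cor$ for restriction and corestriction between $G$ and $G_n$.

\begin{lem}\label{rank}
Let $f$ be a linear form on $H^2(G)$. The form $f\circ\Cor$ on $H^2(G_n)$ satisfies
$$\rk(f\circ\Cor)\geq p^n\,\rk(f).$$
If {\rm($\mu$)} holds, then $R_n\geq p^nR/h_n$.
\end{lem}
\begin{proof}
Take a surjection $X\to\Lambda^r$ as in \S\ref{ss:pres}. Let $Y$ be the space of homomorphisms $X\to\BF_p$ which factor through $\Lambda^r/(p,\gamma^{p^n}-1)$. As $\Lambda$ is free over $\BZ_p[\![\Gamma_n]\!]$, we have $Y\subset\ov V_n$. Moreover $Y$ is a free $\BF_p[\Gamma/\Gamma_n]$-module of rank $r$.

The maps $\Res$ and $\Cor$ commute with inflation, so they pass to the quotients of $H^1(G)$ and $H^1(G_n)$ by $\kappa$ and $\kappa_n$. On these quotients $\Res$ is injective, and $\Res\,\ov V=Y^\Gamma$. The composite $\Res\circ\Cor$ is the norm, which maps the free module $Y$ onto $Y^\Gamma$. Hence $\Cor\,Y=\ov V$.

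Let $Y_0$ be the radical of $f\circ\Cor(\cdot\cup\cdot)$ on $Y$. It is stable under $\Gamma$. Suppose that $\Res\,\chi\in Y_0$, with $\chi\in\ov V$. By the projection formula, $f(\chi\cup\Cor\,\psi)=0$ for all $\psi\in Y$. So $\chi$ lies in the radical of $f(\cdot\cup\cdot)$ on $\ov V$. This shows that $\dim Y_0^\Gamma\le r-\rk(f)$. Since $(\gamma-1)^{p^n}$ kills $Y_0$,
$$\dim Y_0\le p^n(r-\rk(f)).$$
This is the first assertion.

Now assume ($\mu$). Then $G$ has cohomological dimension at most two, so $\Cor$ identifies $H^2(G_n)_\Gamma$ with $H^2(G)$ (\cite[(3.3.11)]{NSW}). Let $f'$ be a non-zero linear form on $H^2(G_n)$. For some $a<h_n$, the form $(\gamma-1)^af'$ is non-zero and $\Gamma$-invariant. It therefore equals $f\circ\Cor$ with $f\neq0$. It is also a linear combination of $a+1$ conjugates of $f'$. These have the same rank as $f'$, because $\ov V_n$ is stable under $\Gamma$. Thus $h_n\,\rk(f')\geq p^nR$.
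\end{proof}

\begin{cor}\label{upper}
Let $\ell_n$ be the $\BZ_p$-rank of $\Hom(G_n,\BZ_p)$. Then
$$\rho(K_n)\le\ell_n-p^nR/2 .$$
\end{cor}
\begin{proof}
Let $V'\subset H^1(G_n)$ be the image of $\Hom(G_n,\BZ_p)$. It has dimension $\ell_n$. It contains $V_n$: compose a lift with the augmentation, and extend the result to $G_n=H\rtimes\Gamma_n$. By Lemma~\ref{rank}, some linear form on $H^2(G_n)$ gives an alternating form of rank at least $p^nR$ on $V'$. If $E$ is a free quotient of $G_n$, then $H^1(E)$ lies in $V'$, and it is isotropic because $H^2(E)=0$. So its dimension is at most $\ell_n-p^nR/2$.
\end{proof}

\section{Generic relations}\label{s:generic}

In this section we bound the free quotients of the groups $G_u$ of \S\ref{ss:mr}. We identify $H^1(G_u)$ and $H^1(G)$ with $H^1(F)$. For a subspace $W$ of it, let $q(W)$ be the rank of the map
$$H^1(G)\to\Hom(W,H^2(G))$$
given by the cup product of $G$.

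\begin{prop}\label{generic}
For almost all $u$ the following holds. Let $E$ be a free quotient of $G_u$ of rank $g\geq2$, and put $W=H^1(E)$. Then $W$ is isotropic for the cup product of $G$, and
\begin{equation}\label{ineq}
d-g+(g-1)\,q(W)\ \geq\ hg^2 .
\end{equation}
\end{prop}
\begin{proof}
There are finitely many subspaces $W$, so we fix one, of dimension $g\geq2$, and put $q=q(W)$. Choose a basis $z_1,\dots,z_d$ of $F$ such that $z_1^*,\dots,z_g^*$ span $W$. Let $E$ be free on $e_1,\dots,e_g$.

Let $D_m$ be the Zassenhaus filtration of $E$. Thus $[D_a,D_b]\subset D_{a+b}$ and $D_a^p\subset D_{pa}$, and $D_2$ is the Frattini subgroup. The graded object is the free restricted Lie algebra on $g$ generators \cite{Lz}. By Witt's formula $\dim D_m/D_{m+1}\sim g^m/m$. So the numbers $a_m=\log_p|E/D_m|$ grow exponentially, and $a_{m+1}/a_m\to g$.

For all $u$ we have
\begin{equation}\label{quad}
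w_ju_j\equiv\prod_{i<l}[z_i,z_l]^{c_{jil}}\pmod{F^p[F_2,F]},
\end{equation}
where the $c_{jil}$ are, up to sign, the coordinates of the cup products $z_i^*\cup z_l^*$ of $G$. Suppose that $G_u$ maps onto $E$ with $H^1(E)=W$. After composing with an automorphism of $E$, we get a homomorphism $\varphi:F\to E$ which kills the $w_ju_j$ and satisfies
\begin{equation}\label{norm}
\varphi(z_i)=e_i\ \ (i\le g),\qquad\varphi(z_l)\in D_2\ \ (l>g).
\end{equation}
Reading \eqref{quad} in $D_2/D_3$ gives $c_{jil}=0$ for $i<l\le g$. So $W$ is isotropic.

Assume now that \eqref{ineq} fails. Let $m\geq2$ and $\Pi=E/D_{m+2}$. We bound the measure $\epsilon_m$ of the set of $u$ for which some $\varphi:F\to\Pi$ satisfying \eqref{norm} kills all the $w_ju_j$. It suffices to show that $\epsilon_m\to0$.

These $\varphi$ fall into at most $p^{(d-g)a_m}$ classes modulo $D_m$. Fix $\varphi_0$ in one class. Any other member has $\varphi(z_l)=\delta_l\varphi_0(z_l)$ for $l>g$, with $\delta_l\in D_m/D_{m+2}$.

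The two maps agree on $F^p$. Indeed $D_m/D_{m+2}$ is an $\BF_p$-vector space on which $(x-1)^2=0$ for every $x\in\Pi$. So $1+x+\dots+x^{p-1}$ acts on it by zero, and $(\delta x)^p=x^p$ for each of its elements $\delta$. The two maps also agree modulo $D_{m+1}$ on $F_2$. Hence they agree on $[F_2,F]$, by \eqref{pert}. From \eqref{quad} and \eqref{norm} we obtain
$$\varphi(w_ju_j)=\prod_{i\le g}\Big[e_i,\prod_{l>g}\delta_l^{c_{jil}}\Big]\cdot\varphi_0(w_ju_j).$$
The first factor does not depend on $u$. It depends only on the elements $\prod_l\delta_l^{c_{jil}}$ modulo $D_{m+1}$. The matrix $(c_{jil})$, with rows $(j,i)$ for $i\le g$ and columns $l>g$, has rank at most $q$. So the $h$-tuple of these factors takes at most $p^{q(a_{m+1}-a_m)}$ values.

For each value, the condition on $u$ prescribes all the $\varphi_0(u_j)$. It therefore has measure at most $|\varphi_0(U\cap F'')|^{-h}$. As $\varphi_0$ is onto,
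$$|\varphi_0(U\cap F'')|\geq|\Pi''|/[F:U].$$
The group $\Pi/\Pi''$ is metabelian on $g$ generators, of class at most $m+1$ and exponent at most $p(m+2)$. Its derived group is abelian on at most $g^2(m+1)^g$ generators. So $\log|\Pi/\Pi''|$ is bounded by a polynomial in $m$, and $\log_p|\Pi''|=a_{m+2}+o(a_m)$. Altogether,
\begin{align*}
\log_p\epsilon_m&\le(d-g)a_m+q(a_{m+1}-a_m)-ha_{m+2}+o(a_m)\\
&=\big(d-g+(g-1)q-hg^2+o(1)\big)\,a_m ,
\end{align*}
which tends to $-\infty$.
\end{proof}

\section{Main result}\label{s:main}

In this section we prove the theorems of \S\ref{ss:mr}.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Proposition~\ref{free} together with Lemma~\ref{greedy}.

For (ii), let $n$ be large. By Lemma~\ref{stab}, $K_n$ satisfies (cyc) and $h_n=h_\infty\geq1$. Part (i) for $K_n$ and Lemma~\ref{rank} give
$$\rho(K_n)\geq1+\Big\lfloor\frac{R_n+h_\infty}{2h_\infty}\Big\rfloor\geq\frac{R_n}{2h_\infty}\geq\frac{R}{2h_\infty^2}\,p^n .$$
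By \eqref{euler} for $K_n$ we have $\ell_n\le d_n=r_2p^n+1+h_\infty$. The upper bound now follows from Corollary~\ref{upper}.
\end{proof}

For the cyclotomic case we must identify the liftable classes.

\begin{lem}\label{units}
Let $K=\BQ(\mu_p)$ and assume {\rm(Van)}. Then {\rm(cyc)} holds, and the $\eta_i$ form a basis of $\ov V$.
\end{lem}
\begin{proof}
Let $A$ be the $p$-part of the class group of $K$. By \cite[\S\S2,~4]{MS} we have $H^2(G,\mu_p)\cong A/p$ and an exact sequence
$$0\to\BZ[\zeta,1/p]^\times\otimes\BF_p\to H^1(G,\mu_p)\to A[p]\to0 .$$
Under Vandiver's conjecture each non-zero eigenspace of $A$ is cyclic, and the cup product with $\zeta$ induces a map $A[p]\to A\otimes\mu_p$. By \cite[Prop.~4.2]{MS}, this map is non-zero on every eigenspace whose $\lambda$-invariant is one. So it is bijective under (Van), which gives (cyc).

We use superscripts $\pm$ for the eigenspaces of complex conjugation. Since $A^+=0$, we have $H^2(G)^-=0$. Hypothesis ($\mu$) holds as $K$ is abelian, so Lemma~\ref{stab} gives $(X^-/p)^\Gamma=0$. Thus $X^-/p$ is free over $\BF_p[\![T]\!]$. As $H$ is free, $X$ has no $p$-torsion, and therefore $X^-$ is free over $\Lambda$. It follows that every class in $H^1(G)^-$ is liftable. The $\eta_i$ lie in $H^1(G,\mu_p)^+\cong H^1(G)^-$, so they are liftable.

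Finally $\dim V\le\ell_0$, as in the proof of Corollary~\ref{upper}. By Brumer's theorem \cite{Br}, $\ell_0=r_2+1$. Hence $\zeta$ and the $r_2$ classes $\eta_i$ span $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclo}]
Let $W$ be spanned by the $\eta_i$ with $i\in I$. It satisfies (iso), because $I$ meets none of the sets $k_j-I$.

Fix $i\in I$ and $j$. For $i'\in I$, the value $\langle\eta_{i'},\eta_{k_j-i}\rangle_{k_{j'}}$ is zero unless $k_j-i=k_{j'}-i'$. By disjointness this forces $j'=j$ and $i'=i$, and the value is then $e_{i,k_j}\neq0$. So the classes $\eta_{k_j-i}$ map to a basis of $\Hom(W,H^2(G))$, which gives (nd). Part (i) now follows from Lemma~\ref{units} and Theorem~\ref{main}(i).

Suppose $h=1$, and put $k=k_1$. In the basis $\eta_i$, the matrix of the cup product has at most one non-zero entry in each row and each column. So $R=r_2-\nu$, where $r_2=(p-1)/2$. The form is alternating, so the residues $i$ with $e_{i,k}\neq0$ fall into $R/2$ pairs $\{i,k-i\}$. Take for $I$ one member of each pair. Corollary~\ref{schreier} gives
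$$\rho(K_n)\geq\frac R2\,p^n+1 .$$
By \cite{Br} we have $\ell_n=r_2p^n+1$, so Corollary~\ref{upper} gives
$$\rho(K_n)\le\Big(r_2-\frac R2\Big)p^n+1 .$$
These are the bounds in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $u$ satisfy the conclusion of Proposition~\ref{generic}. Suppose that $G_u$ has a free quotient of rank $g\geq2$, with space of characters $W$. As $W$ is isotropic, $q(W)\le d-g$. Then \eqref{ineq} gives $g(d-g)\geq hg^2$, that is, $g\le d/(h+1)$. By \eqref{euler} this is (i).

We turn to (ii). Here $h=1$ and $d=r_2+2$. By (cyc) the relator $w_1$ does not lie in $F_3$. So $G_u$ has exactly one relation, and the same cup product as $G$. Since $F''\subset[P,P]$, it also has the same module $X$, and hence the same liftable classes. Proposition~\ref{free} applies to it, and $\rho(G_u)\geq R/2+1$.

The subspace $V$ has codimension one in $H^1(G)$. It is orthogonal to $\kappa$, and $\kappa\cup H^1(G)\neq0$. So the cup product has rank $R+2$ on $H^1(G)$. Suppose that $\rho(G_u)>R/2+1$. Then $G_u$ has a free quotient of rank $g=R/2+2$. Its space of characters $W$ is isotropic, of dimension greater than $(R+2)/2$, so it meets the radical of $H^1(G)$. Hence $q(W)\le g-1$, and \eqref{ineq} gives $d\geq3g-1$. With $R=r_2-\nu$ this reads
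$$r_2+2\geq\frac32(r_2-\nu)+5,$$
that is, $6\nu\geq p+11$. This contradicts the hypothesis.
\end{proof}

\end{document}
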